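\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\case}[2]{\medskip\noindent{\bf #1:} {\it #2}\\}

\begin{document}
\title{On the number of ordinary points in an arrangement of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all large families of pairwise crossing circles that have no ordinary point (a point on exactly two of the circles). Besides pencils there is one more kind, built from three pencils and a finite cyclic group. Every other large family of $n$ pairwise crossing circles has at least $cn$ ordinary points, for an absolute constant $c>0$, and this order of magnitude is best possible. The main step is a structure theorem in the spirit of Green and Tao.
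\end{abstract}

\section{Introduction}

In dual form, the Sylvester-Gallai theorem says that finitely many lines in the real projective plane, not all concurrent, have an \emph{ordinary point}, that is, a point on exactly two of them. Kelly and Moser \cite{KM} proved that $n$ such lines have at least $3n/7$ ordinary points. Green and Tao \cite{GT} obtained the sharp bound $n/2$ for large $n$, by showing that arrangements with few ordinary points come from cubic curves.

For circles, the problem and its dual are no longer equivalent. When the points are given, one counts circles through exactly three of them. This question of Elliott \cite{E} was answered asymptotically by Nassajian Mojarrad and de Zeeuw \cite{NZ}, and exactly for large $n$ in \cite{Lin}. Both papers use inversion to reduce it to lines. When the circles are given there is no such reduction, and much less is known. Pinchasi \cite{P} proved that five or more pairwise intersecting \emph{unit} circles have an ordinary point. For arbitrary radii, Alon, Last, Pinchasi and Sharir \cite{ALPS} proved that a large family of pairwise intersecting circles, other than a pencil, has an intersection point on at most \emph{three} circles. Kiselev and Polyanskii \cite{KP} recently reached the same conclusion for unit circles with at least one intersecting pair and no tangent pair.

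We show that three cannot be replaced by two in the theorem of \cite{ALPS}, and that for crossing circles there is only one obstruction. We work on the sphere, so lines count as circles. Two circles \emph{cross} if they have exactly two common points. A \emph{pencil} is a family of circles through two given points.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $n_0$ with the following property. If $n\geq n_0$ pairwise crossing circles form neither a pencil nor a Miquel arrangement, then they have at least $cn$ ordinary points.
\end{theorem}

Miquel arrangements are defined in Construction \ref{con:miquel}. Construction \ref{con:remove} shows that the order of the bound is right and that $c\leq 1/3$. Our proof gives no explicit $c$ or $n_0$, and it does not cover tangent circles. It remains open whether every $c<1/3$ works.

\begin{construction}\label{con:miquel}
For $z\in\C\setminus\{0,1\}$, consider the angles
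\[\theta_1=\arg z,\qquad \theta_2=-\arg(z-1),\qquad \theta_3=\arg\frac{z-1}{z}\]
in $\R/\pi\Z$. Their level sets are the circles through $\{0,\infty\}$, $\{1,\infty\}$ and $\{0,1\}$, and $\theta_1+\theta_2+\theta_3=0$. Let $H\subset\R/\pi\Z$ be the subgroup of order $m\geq2$. Let $A_1,A_2,A_3$ be cosets of $H$, all different from $H$, with $A_1+A_2+A_3=H$; for instance, take $A_r=H+\pi/(3m)$. Take the $3m$ circles $\theta_r=a$ with $a\in A_r$.

Two lines $\theta_1=a$ and $\theta_2=b$ of this family are not parallel, since $-a-b\in A_3$ is nonzero. They cross at $\infty$ and at a point of the circle $\theta_3=-a-b$. The same holds for the other pairs of pencils, by symmetry. So the circles cross pairwise and there is no ordinary point. We may add the real axis, which meets the other circles only in $0,1,\infty$. A \emph{Miquel arrangement} is a M\"obius image of this family, with or without the real axis.
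\end{construction}

\begin{construction}\label{con:remove}
Remove one circle from a Miquel arrangement of $3m$ circles. The remaining $n=3m-1$ circles have exactly $m=(n+1)/3$ ordinary points.
\end{construction}

The identity behind Construction \ref{con:miquel} is Miquel's pivot theorem, and the three full pencils form a classical hexagonal web \cite{BB}. The finite subfamily can be seen as a real version of the Fermat arrangement of complex lines.

The proof starts as in \cite{GT}: by Euler's formula, the arrangement looks like a triangular grid almost everywhere. A grid of circles need not come from a cubic, so Chasles's theorem is not directly available. In Section \ref{sec:curve} we use Galois conjugation to pair each circle with a twin, and apply Chasles's theorem to the pairs. This puts almost all circles on a curve of bounded degree. Section \ref{sec:prog} arranges them in progressions. Section \ref{sec:env} shows that progressions with an envelope create ordinary points, and Section \ref{sec:pencil} treats pencils. Envelopes were used to rule out triple points by Elekes, Simonovits and Szab\'o \cite{ESS}, and tangencies play a similar role in \cite{Sh,Ag}.

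\section{Tools}

\subsection{The space of circles}

Let $\ip{\cdot}{\cdot}$ be a bilinear form of signature $(3,1)$. The sphere is the real part of the quadric $Q=\{\ip pp=0\}\subset\PP^3$. A point $x\in\PP^3\setminus Q$ represents the circle $Q\cap x^\perp$, and we also use $x$ for its linear equation. Oriented real circles are real unit vectors. Two circles are tangent or equal when
\[D(x,y)=\ip xy^2-\ip xx\ip yy\]
vanishes. The circles through $z\in Q$ form the plane $T_z=z^\perp$. The circles through two real points form a line, called \emph{elliptic}. Three circles are \emph{coaxial} if they are linearly dependent. A \emph{base point} of a family lies on all its members.

On the complex quadric, $z$ and $\bar z$ are independent coordinates, and their level sets are the \emph{rulings}. A quadratic form on $Q$ with five zeros on a circle vanishes on that circle. The next two lemmas hold over any algebraically closed field of characteristic zero.

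\begin{lemma}\label{lem:apol}
Given three pairwise non-tangent circles $x_1,x_2,x_3$, at most eight circles $y$ satisfy $D(x_i,y)=0$ for all $i$.
\end{lemma}
\begin{proof}
Use unit vectors. There are essentially four choices of signs, and for each we may assume $\ip{x_i}y=1$. If the $x_i$ are dependent, they would be three collinear points of a smooth conic, which is impossible. Otherwise $y$ lies on a line, which meets $\ip yy=1$ at most twice unless it lies in that quadric. In the latter case its direction $z$ is null and orthogonal to $y$ and the $x_i$. Then $x_i\equiv y$ modulo $z$, so the $x_i$ are tangent.
\end{proof}

\begin{definition}
Let $U,V\subset\PP^3$ be irreducible varieties, not contained in $Q$, with $D\not\equiv0$ on $U\times V$. The pair $(U,V)$ is \emph{branched} if $D$ has odd order along a prime divisor of $U\times V$ that dominates both factors.
\end{definition}

Note that $(T_z,T_z)$ is not branched, since $D$ is a square there.

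\begin{lemma}\label{lem:split}
Suppose that $(U,V)$ is not branched, $\dim U\geq2$, $\dim V\geq1$, and two general members of $V$ are not tangent. Then $V\subset U=T_z$ for some $z\in Q$.
\end{lemma}
\begin{proof}
After shrinking $U$ and $V$ to smooth affine open sets, $\sqrt D$ defines an \'etale cover of their product. This cover becomes trivial on a product of finite covers, on which we can also take $x\in U$ and $y\in V$ to be unit vectors. There $\ip xy+\sqrt D$ is a regular function with inverse $\ip xy-\sqrt D$. By Rosenlicht's lemma \cite{R}, a unit on a product of irreducible varieties is a product of units on the factors. Hence
\[2\ip xy=f(x)g(y)+\tilde f(x)\tilde g(y),\qquad \tilde f=1/f,\quad \tilde g=1/g.\]

If $f$ is constant, the vectors $x$ lie in an affine plane. They fill it, but the quadric $\ip xx=1$ contains no plane. If $g$ is constant, the vectors $y$ fill an affine line in this quadric, so they are mutually tangent. Thus $f$ and $g$ are nonconstant. Evaluating at two values of $y$, or of $x$, shows that $f,\tilde f,g,\tilde g$ are linear forms. So the pairing between the spans of $U$ and $V$ has rank two, $f\tilde f=\ip xx$ on $U$, and $g\tilde g=\ip yy$ on $V$.

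If $U$ spans $\PP^3$, then $V$ is a nondegenerate line. The projection of $x$ to the span of $V$ has norm $f\tilde f=\ip xx$, so its projection to $V^\perp$ is null. This puts $U$ in a plane, a contradiction. Hence $U$ is a plane on which $\ip xx=f\tilde f$ has rank two, that is, $U=T_z$. Then $f(z)=\tilde f(z)=0$, so $z\perp V$.
\end{proof}

\subsection{Results that we use}

A \emph{patch} of size $M$ consists of \emph{leaves} $\alpha_i,\beta_j,\gamma_k$ with $|i|,|j|,|k|\leq M$, and \emph{vertices} $p_{ij}$ on $\alpha_i,\beta_j,\gamma_{i+j}$ with $|i|,|j|,|i+j|\leq M$. A \emph{subpatch} is a smaller patch indexed within a translate of $L\Z^2$, for some spacing $L\geq1$.

\begin{itemize}
\item[(T1)] An arrangement of $n$ pairwise crossing circles has $O(n)$ faces with two sides \cite{ALPS}; see also \cite{P2}.
\item[(T2)] Assign a point of a projective plane to each leaf of a large enough patch. Suppose that at each vertex the three points are distinct and lie on a line containing no other assigned point. Then the points of a central subpatch of size $100$ lie on a cubic \cite[Section 4]{GT}. The proof uses only Chasles's theorem, so it works over $\C$.
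\item[(T3)] Let $A,B,C$ be subsets of an abelian group, each of size $m+o(m)$, with $a+b\in C$ for all but $o(m^2)$ pairs $(a,b)\in A\times B$. Then they differ in $o(m)$ elements from cosets $x+H$, $y+H$, $x+y+H$ of a finite subgroup \cite[Proposition A.5]{GT}.
\item[(T4)] Suppose that three distinct elliptic pencils form a hexagonal web, meaning that they have local parameters whose sum vanishes on concurrent triples. Then they are coplanar lines, or their base points are the three pairs from a triple. This is part of Shelekhov's classification \cite{Sh}; see \cite[Section 4]{Ag}.
\end{itemize}

\subsection{Triangular patches}\label{sec:patch}

From now on, $\A$ runs through a sequence of families of $n\to\infty$ pairwise crossing circles with $O(n)$ ordinary points. We pass to subsequences freely, and $c$ denotes a positive constant that may change from line to line. All semialgebraic sets and Nash (analytic semialgebraic) functions have complexity $O(1)$, so they split into $O(1)$ monotone Nash cells \cite{BCR}.

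Suppose that a pencil contains $n-o(n)$ of the circles, but not all. A circle outside it crosses its members in $n-o(n)$ distinct points, and all but $o(n)$ of these are ordinary. So we assume that \emph{every pencil misses at least $cn$ circles of $\A$}.

Let $k_v$ be the number of circles through a vertex $v$ of the arrangement, and $|f|$ the number of sides of a face $f$. Euler's formula gives
\[\sum_v(k_v-3)+\sum_f(|f|-3)=-6.\]
By (T1), only $O(n)$ edges are incident to a vertex with $k_v\neq3$ or a face with $|f|\neq3$. Call a vertex \emph{$M$-regular} if there is no such edge within distance $M+1$. For fixed $M$, all but $O(n)$ vertices are $M$-regular.

A \emph{frame} is a vertex together with an ordered pair of consecutive edges at it. An $M$-regular frame determines a patch of size $M$, with $p_{00}$ at the vertex and the two edges leading to $p_{10}$ and $p_{01}$. The vertices along a leaf are distinct, since a circle with $O(1)$ vertices, all triple, cannot cross $n-1$ others. A circle can therefore occur at most twice among parallel leaves.

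A \emph{strip} of width $M$ is a maximal sequence of consecutive $M$-regular frames along $\alpha_0$. The circles $\alpha_i$ with $|i|\leq M$ are constant along it. There are $O(n)$ strips of each fixed width.

A \emph{flag} is a pair of circles together with one of their common points. Since $\sum_{k_v\geq4}k_v=O(n)$, we have the following.

\begin{itemize}
\item[(F1)] Only $O(\varepsilon n^2)+O(n)$ flags are at irregular vertices with $k_v\leq\varepsilon n$.
\item[(F2)] For all but $o(n)$ circles $x\in\A$, every circle crosses $x$ at a regular vertex, apart from $o(n)$ circles and the members of one pencil containing $x$.
\end{itemize}
For (F2), note that $O(n^{1/4})$ vertices have $k_v>n^{3/4}$, so $o(n)$ circles contain three of them. Then apply (F1) to the other vertices.

\begin{lemma}\label{lem:sub}
Fix $m$. Assign to each leaf of a large enough patch a circle or a nonzero quadratic form on $Q$. Then there is a subpatch of size $m$ in which the curve assigned to a leaf contains no vertex off that leaf.
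\end{lemma}
\begin{proof}
In a patch of size $M$, each assigned curve contains $O(M)$ vertices. Choose the center and the spacing of the subpatch at random. Given one of its leaves, each of its vertices off that leaf takes any particular position with probability $O(M^{-2})$. So the construction fails with probability $O(1/M)$.
\end{proof}

\section{Circles on a curve}\label{sec:curve}

In this section we prove the following structure theorem.

\begin{theorem}\label{thm:curve}
Along a subsequence, there is a curve $\CC\subset\PP^3$ of degree $O(1)$ that contains all but $o(n)$ circles of $\A$.
\end{theorem}

\subsection{Generic frames}

We use the language of pseudofinite sets, as in \cite{H}. Let $\K$ be the ultrapower of $\C$ by a nonprincipal ultrafilter on our sequence. A variety over $\K$ corresponds to a sequence of complex varieties of bounded degree.

Give a sequence $S$ of sets of frames the measure $\lim|S|/n^2$. This defines a finite measure on the space $\Omega$ of ultrafilters on the Boolean algebra of such sequences. Each $\omega\in\Omega$ gives an algebraically closed ultrapower $\LL\supset\K$, and almost every $\omega$ gives an infinite patch with coordinates in $\LL$. Translations of the patch preserve the measure. We do the same for sets of circles or strips, dividing by $n$.

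The \emph{locus} of a finite tuple is the smallest variety over $\K$ containing it. We need two standard facts.

\begin{itemize}
\item[(G1)] The locus of a given tuple almost surely belongs to a countable set of varieties, each of which occurs with positive measure. This follows by induction on the dimension.
\item[(G2)] A tuple that is a function of the strip along $\alpha_0$, and a tuple that is a function of the strip along $\beta_0$, are almost surely \emph{free}: their joint locus is the product of their loci. The same holds for the other pairs of directions.
\end{itemize}
For (G2), there are $O(n)$ strips, and two of them meet in $O(1)$ frames. So the joint distribution is bounded by a constant times a product measure, and (G1) and Fubini's theorem apply.

\subsection{Twins}

Consider a large subpatch of a generic frame. Suppose that its leaves are distinct circles, that parallel leaves have the same locus, and that the three leaves at a vertex are never coaxial. Let $M$ be its size, and call the indices up to $M/4$ \emph{central}.

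\begin{lemma}\label{lem:twin}
Suppose that the loci of the $\alpha_i$ and of the $\beta_j$ form a branched pair.
\begin{itemize}
\item[$(a)$] Each central leaf $\gamma$ has a \emph{twin} $\gamma'\neq\gamma$. At each vertex of $\gamma$, the twin passes through the second common point of the other two leaves. After discarding at most two of these points, the rest are distinct.
\item[$(b)$] For each central vertex $v$ on $\gamma$, there is an automorphism $g_\gamma$ of $\LL$ over $\K$ that moves $v$ and swaps $\gamma$ with $\gamma'$. It fixes all $\alpha_i$ and $\beta_j$, and the twins of the central ones, when these exist.
\end{itemize}
The same statements hold with the three directions permuted.
\end{lemma}
\begin{proof}
By (G2), the $\alpha_i$ and $\beta_j$ generate the function field of a product $X\times Y$. Let $v=p_{ij}$. Since the pair is branched, $D(\alpha_i,\beta_j)$ has odd order along a prime divisor $\Delta$ dominating $X$ and $Y$. Let $g$ be an element of the inertia group of $\Delta$ that changes the sign of the square root of a uniformizer, and extend it to $\LL$. It fixes the $\alpha$'s and $\beta$'s. It \emph{flips} a vertex, meaning that it sends it to the second common point of its $\alpha$ and $\beta$, exactly when their discriminant has odd order along $\Delta$. It fixes the other vertices.

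If $g$ fixes $\gamma_k$, it flips no vertex of $\gamma_k$, because no triple is coaxial. If $g$ moves $\gamma_k$, it flips all but at most two of its vertices, since three points determine a circle. Thus $g(\gamma)\neq\gamma$ passes through all but two of the second points, and these are distinct. Hence $g(\gamma)$ does not depend on the choice of $v$ on $\gamma$. Call it $\gamma'$. Varying $v$ proves $(a)$. Also $g(\gamma')=\gamma$, since both contain the flipped vertices.

Suppose that $g$ moves $M/10$ of the leaves $\gamma_k$ with $|k|\leq M/2$. Then a positive proportion of the pairs $(\alpha_i,\beta_j)$ have $D=0$ on $\Delta$. For large $M$, these pairs contain a complete bipartite graph $K_{3,9}$. As $\Delta$ dominates both factors, the $\alpha$'s remain pairwise non-tangent circles on $\Delta$, and the $\beta$'s remain distinct circles. This contradicts Lemma \ref{lem:apol}.

So $g$ fixes most of these $\gamma_k$, together with their vertices. If a central $\alpha_i$ has a twin, then $g$ fixes at least three of the points of that twin listed in $(a)$, so it fixes the twin. The same applies to $\beta_j$.
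\end{proof}

\subsection{Passing to a cubic}

\begin{lemma}\label{lem:chasles}
Consider a strip, and a large enough subpatch of spacing $L$ that is centered on the strip and contained in it. Suppose that each leaf $x$ of the subpatch has a quadratic form $q(x)$ on $Q$ that vanishes on $x$ and at no vertex off $x$. Suppose also that the three forms at each vertex are linearly dependent. Then all the circles $\beta_{Lj}$ along the whole strip lie on a curve whose degree is bounded by an absolute constant.
\end{lemma}
\begin{proof}
Rescale the indices so that $L=1$. The forms, viewed as projective points, span a plane and satisfy the hypothesis of (T2). So those of a central subpatch lie on a cubic $\Gamma$. At most three vertices correspond to lines contained in $\Gamma$, and we move along $\alpha_0$ to a subpatch of size $20$ that avoids them. (If $\alpha_0$ is too short for this in the central subpatch, apply (T2) with a larger size.) Then $\Gamma$ is reduced, and the forms are smooth points $a_i,b_j,c_k$ of it.

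In the Picard group of $\Gamma$, the sum $a_i+b_j+c_{i+j}$ is the class of a line. Hence
\[a_i=a_0+ih,\qquad b_j=b_0+jh,\qquad c_k=c_0-kh\]
for a class $h$, which must have degree zero on each component. These formulas define smooth points $b_j,c_k$ for all integers $j,k$, and $a_i,b_j,c_{i+j}$ are always collinear.

We claim that the forms $b_j$ and $c_k$ vanish on $\beta_j$ and $\gamma_k$ all along the strip. Suppose this holds for $j,k\leq J$. For $1\leq i\leq10$, both $a_i$ and $b_{J+1-i}$ vanish at the vertex $p_{i,J+1-i}$ of $\gamma_{J+1}$. These two forms coincide for at most one $i$, since $h$ has order larger than $20$. So $c_{J+1}$ has nine zeros on $\gamma_{J+1}$, and vanishes on it. The rows $-10\leq i\leq-1$ give the claim for $\beta_{J+1}$ in the same way. The induction also runs backwards.

Finally, each form on $\Gamma$ vanishes on at most two circles, so these circles lie on a curve of bounded degree.
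\end{proof}

\begin{proposition}\label{prop:atoms}
The locus of almost every circle is a curve.
\end{proposition}
\begin{proof}
A single circle has measure zero. Suppose that a locus $U$ of dimension at least two occurs with positive measure. It has at most one base point. By (F1), the frames in which both $\alpha_0$ and $\beta_0$ have locus $U$ form a set of positive measure. On a subset of positive measure, $\gamma_0$ has a fixed locus $W$, and the triple is either always or never coaxial.

By the multiple recurrence theorem of Furstenberg and Katznelson \cite{FK}, a positive measure set of frames has an arbitrarily large subpatch with all its frames in this subset. By Lemma \ref{lem:sub}, we may take its leaves to be distinct circles. We now find forms $q(x)$ that are dependent at each central vertex.

\case{Case I}{The triples are coaxial.}
Take $q(x)=x\ell$ for a fixed linear form $\ell$.

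\case{Case II}{The triples are not coaxial.}
The pair $(U,W)$ is branched. Otherwise Lemma \ref{lem:split} gives $W\subset U=T_z$, and three circles through a vertex and $z$ are coaxial. So the leaves $\alpha,\beta$ at a central vertex $v$ have twins $\alpha',\beta'$.

The circle $\alpha'$ misses $v$, because $(\alpha',\beta,\gamma)$ is conjugate to a triple that is not coaxial. Likewise $v\notin\beta'$. By Lemma \ref{lem:twin}, the points
\[v,\qquad g_\alpha v,\qquad g_\beta v,\qquad g_\alpha g_\beta v\]
are then four distinct points of $\gamma$, at which both $\alpha\alpha'$ and $\beta\beta'$ vanish. So a nonzero linear combination of these two forms vanishes on $\gamma$, and equals $\gamma\ell$ for a linear form $\ell$.

If $U=T_z$, then $\alpha',\beta'\in T_z$ as well. The combination vanishes doubly at $z$, which is not on $\gamma$, so $\ell$ is the equation of $T_z$.

If $U$ is not such a plane, then $(U,U)$ is branched by Lemma \ref{lem:split}, so $\gamma$ has a twin $\gamma'$. As before $v\notin\gamma'$, so none of the four points is on $\gamma'$. The automorphism $g_\gamma$ takes them to four points of $\gamma'\setminus\gamma$ at which $\alpha\alpha'$ and $\beta\beta'$ vanish. Hence $\ell=\gamma'$.

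In both situations $\ell$ depends only on the leaf $\gamma$. We take $q(\alpha)=\alpha\alpha'$, $q(\beta)=\beta\beta'$ and $q(\gamma)=\gamma\ell$.

\medskip
In each case, Lemma \ref{lem:sub} gives a subpatch satisfying the hypothesis of Lemma \ref{lem:chasles}. This hypothesis is a first-order property of the frame, so it transfers to the finite arrangements. Thus, on a set of frames of positive measure, $\beta_0$ has locus $U$ and lies on a curve that depends only on a strip along $\alpha_0$. By (G2), $\beta_0$ is free from the coefficients of that curve. So $\dim U\leq1$, a contradiction.
\end{proof}

\subsection{Bounding the degree}

Proposition \ref{prop:atoms} allows countably many curves. We now reduce their number.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Choose a curve $\CC_0$ of degree $O(1)$ that contains $0.99n$ circles of $\A$, and every pencil with at least $0.01n$ of them. Cut its real part into $O(1)$ arcs. For $x\in\A\cap\CC_0$, let $x^{+}$ be the next circle of $\A$ on its arc.

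We first show that $x^+$ is almost surely algebraic over $\K(x)$. The members of an arc cross a fixed circle in $O(1)$ monotone sequences. So for almost every frame with $\alpha_0\in\CC_0$, the circle $\alpha_0^+$ crosses $\beta_0$ at a finite distance from $p_{00}$. It is not a leaf $\gamma_k$, since it crosses $\alpha_0$ only twice. Hence it is a leaf $\alpha_i$. The loci of $\beta_0$ and $\alpha_i$ are curves, and a regular vertex is not a base point of either. So $\beta_0$ is algebraic over $\K(\alpha_0,\gamma_0)$, and $\alpha_i$ is algebraic over $\K(\beta_0,\gamma_i)$. By (G2), $\alpha_i$ is algebraic over $\K(\alpha_0)$, and (F2) gives the claim.

Consequently, for all $k$ and $\delta>0$, there is a curve $\mathcal D$ of degree $O(1)$ that contains all but $\delta n$ of the tuples of $k$ consecutive circles on an arc.

Let $y\in\A\setminus\CC_0$ be a circle as in (F2). It has at least $n/3$ triple vertices whose other two circles are in $\CC_0$. For $cn$ of them, these circles lie on two fixed arcs and move monotonically along $y$. Here $c$ depends only on $\CC_0$. Take $k$ large and then $\delta$ small in terms of $c$. Looking at three consecutive such vertices, we get $cn/2$ pairs $(X,Y)\in\mathcal D^2$ with the following property: $y$ passes through three distinct points, each a crossing point of a circle from $X$ with a circle from $Y$.

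Each pair $(X,Y)$ has this property for only finitely many circles $y$, so the triples $(X,Y,y)$ form a set of dimension at most two. Its finite fibers over $y$ have size $O(1)$. The circles $y$ with an infinite fiber lie on a curve of degree $O(1)$, and we add this curve to $\CC_0$.
\end{proof}

\section{Progressions and webs}\label{sec:prog}

\begin{definition}
A \emph{progression} is an analytic immersion $s\mapsto\alpha(s)$ of an interval of length at least $cn$ into the real unit vectors, with the following properties. It parametrizes a Nash arc of $\CC$, the form $ds$ is Nash on that arc, and $\alpha(i)\in\A$ for every integer $i$ in the interval.

A \emph{web} consists of progressions $\alpha,\beta,\gamma$, an open set of pairs $(s,t)$, and a function $u=\lambda s+\mu t+\nu$ with rational coefficients and $\lambda\mu\neq0$. On the open set, $\gamma(u)$ passes through a crossing point $p(s,t)$ of $\alpha(s)$ and $\beta(t)$ that varies analytically and is not constant. The web \emph{covers} the flag $(\alpha(i),\beta(j),p(i,j))$ if $u(i,j)$ is an integer and $\gamma(u(i,j))$ is a third circle through it.
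\end{definition}

\begin{proposition}\label{prop:web}
All but $o(n)$ circles of $\A$ lie in $O(1)$ progressions. There are $O(1)$ webs, with $\lambda,\mu$ and the denominator of $\nu$ of bounded height, such that the following holds for any two progressions $\alpha,\beta$, equal or not. All but $o(n^2)$ flags $(\alpha(i),\beta(j),p)$ are covered by a web, or have $p$ a common base point of $\alpha$ and $\beta$.
\end{proposition}
\begin{proof}
{\it Step 1: shifts.} By (F2), we can choose two circles, each with $O(1)$ strips of width $8$, such that all but $o(n)$ circles cross one of them at an $8$-regular vertex. Fix one of these strips. We treat its circles $\beta_j$; the $\gamma_k$ are similar.

Orient parallel leaves in the same way. Two oriented circles have one crossing of each sign, and the signs are constant in the strip. So $Y_j=(\beta_j,\beta_{j+1},\beta_{j+2})$ determines its vertices on $\alpha_0,\dots,\alpha_5$. These determine $\gamma_{j+3},\gamma_{j+4},\gamma_{j+5}$, whose vertices on $\alpha_0,\alpha_1,\alpha_2$ respectively determine $\beta_{j+3}$. Thus $Y_{j+1}=T(Y_j)$ for a semialgebraic map $T$.

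If $\beta_j,\gamma_{j+1},\beta_{j+1}\in\CC$, then the point $p_{0j}$ determines them up to $O(1)$ choices. So all but $o(n)$ of the $Y_j$ lie in a semialgebraic set $Z$ that has finite fibers over $\alpha_0$. Cut $\alpha_0$ into $O(1)$ intervals over which $Z$ consists of Nash sections. Cut further, so that $T$ maps each piece of a section either monotonically into a single section, or outside $Z$.

The points $p_{0j}$ move monotonically along $\alpha_0$. Within one interval, once $Y_j$ has stayed in $Z$ for more steps than there are sections, it visits the sections periodically until it leaves the interval. This happens after $o(n)$ steps. Splitting into residue classes, we cover all but $o(n)$ circles by $O(1)$ \emph{runs} $x_1,\dots,x_m$ with $m\geq cn$. Each run lies on a Nash arc and satisfies $x_{i+1}=\sigma(x_i)$ for an increasing Nash map $\sigma$.

\medskip\noindent
{\it Step 2: invariant forms.} A Nash function on such an arc that is invariant under a fixed power of $\sigma$ is constant, since it has $O(1)$ monotone pieces. The same is true on any subarc containing $cn$ circles of the run.

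A point on $cn$ circles of a run is a base point of it. So by (F1), all but $o(n^2)$ of the relevant flags are at regular vertices whose third circle is in a run. Take three runs, with arc coordinates $x,y,z$ and shifts $\sigma,\tau,\rho$. Split the surface of concurrent triples, away from base points, into $O(1)$ Nash cells $z=\Phi(x,y)$ with $\Phi_x\Phi_y\neq0$, on which the common point is Nash. Discard the cells that contain $o(n^2)$ of our vertices.

In a remaining cell, compare consecutive vertices with the same $y$. The indices of $x$ and $z$ are monotone, so for $cn^2$ vertices they change by the same nonzero integers $a,b=O(1)$. Hence
\[\Phi(\sigma^ax,y)=\rho^b\,\Phi(x,y)\]
on an open subcell containing $cn^2$ of the vertices. Put $R=\Phi_x/\Phi_y$. Differentiating shows that $R(x,y)\,dx$ is invariant under $\sigma^a$. So $R(x,y)/R(x,y')$ is constant in $x$, which gives $R=f(x)/g(y)$ on the whole cell. The form $f\,dx$ is Nash, nonvanishing and invariant under $\sigma^a$.

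We apply this to all pairs of coordinates and all cells. We cut the runs at the ends of the intervals on which these forms are defined, and discard pieces of length $o(n)$. On each run, all the forms obtained are proportional, since their ratios are invariant functions. For the same reason $\sigma$ multiplies each by a constant. This constant is a positive root of unity, so it is $1$. Integrating, we get a parameter $s$ with $s(x_i)=i$, which turns the run into a progression.

In these parameters the ratios of the partial derivatives of each cell equation are constant. So the equation is affine, with $\lambda=b/a$ and a similar value of $\mu$. It has an integer solution, so $\nu$ has bounded denominator.
\end{proof}

\section{Progressions with an envelope}\label{sec:env}

From now on we assume that $\A$ has $o(n)$ ordinary points. In this section we prove the following.

\begin{proposition}\label{prop:pencil}
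Every progression lies in a pencil.
\end{proposition}

After cutting, $\ip{\alpha'}{\alpha'}$ has constant sign on each progression. It is positive, since otherwise the circles would move to one side and would not cross. So the tangent line to $\alpha$ is elliptic. Its two base points $e(s)$, given by $\ip\alpha e=\ip{\alpha'}e=0$, are the \emph{characteristic points} of $\alpha(s)$.

If both are constant, then $\alpha$ lies in a pencil. Otherwise, after cutting again, one of them is an immersed curve $e(s)$, an \emph{envelope}. It is tangent to $\alpha(s)$. For $t$ near $s$, the circles $\alpha(s)$ and $\alpha(t)$ have a common point
\begin{equation}\label{eq:fold}
P(s,t)=P(t,s)=e\!\left(\tfrac{s+t}2\right)+O\big((s-t)^2\big),
\end{equation}
which is analytic in $(s,t)$. No other nearby member of $\alpha$ passes through it.

\subsection{Envelopes are circles}

\begin{lemma}\label{lem:env}
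Every envelope $e$ of a progression $\alpha$ lies on a circle $E$. Make $E$ the real axis, and write $\alpha(s)$ near $e(s)$ as $Y=\kappa(s)(X-e(s))^2+\cdots$. Then
\begin{equation}\label{eq:ode}
\kappa(s)\,e'(s)^2=\eta(e(s))
\end{equation}
for a nonzero real polynomial $\eta$ of degree at most two. Moreover, $E$ belongs to an irreducible curve $W$ that contains a progression. If $W$ is smooth at $E$, the zeros of $\eta$ are the base points of its tangent line there.
\end{lemma}
\begin{proof}
We consider two kinds of \emph{special curves} in the $(s,t)$-plane. The first is the diagonal, for $\beta=\alpha$. The second is a curve $t=t(s)$, Nash in the arc coordinates, along which a progression $\beta(t)$ crosses $\alpha(s)$ at $e(s)$. Near a special curve there is an analytic common point $p(s,t)$ of $\alpha(s)$ and $\beta(t)$, equal to $e(s)$ on the curve.

For the second kind we have
\begin{equation}\label{eq:ps}
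\partial_sp=0\quad\text{on the special curve}.
\end{equation}
Indeed, differentiating $\ip{\alpha}p=\ip\beta p=0$ shows that $\partial_sp$ is tangent to both circles. Also $t(s)$ is not constant, since a circle containing the envelope would be tangent to $\alpha(s)$.

Suppose that we are given $cn$ integer points on a special curve. For each web on $\alpha,\beta$, the function $u$ is either constant on the curve, or takes each value $O(1)$ times on it. So for small $\delta$, half of the given points $P_0$ have a disk of radius $\delta n$ with the following properties. It lies in the domain of $(\alpha,\beta)$. For each web with nonconstant $u$, either $\gamma(u)$ is defined on the whole disk or nowhere on it.

Over a thin complex neighborhood of this disk, let $\Sigma$ be the irreducible component of $\{(s,t,p):p\in\alpha(s)\cap\beta(t)\}$ that contains the germ of $p(s,t)$ at $P_0$. It is not the component of a base point, and it has a point over every $(s,t)$. Consider the integer points of the disk that are congruent to $P_0$ modulo a common denominator of all the webs. By Proposition \ref{prop:web}, some flag of $\Sigma$ over one of them is covered by a web $(\gamma,u)$. Analytic continuation on $\Sigma$ gives one of two outcomes.
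\begin{itemize}
\item[(i)] The function $u$ is not constant on the special curve, $\gamma(u(s,t))$ passes through $p(s,t)$ near $P_0$, and $\gamma(u(P_0))\in\A$.
\item[(ii)] The function $u$ has a constant value $u_0$ on the special curve. Near $P_0$, the map $p$ sends the level lines of $u$ into members of the irreducible curve $W$ containing $\gamma$.
\end{itemize}

\case{Case I}{Outcome (ii) occurs for some special curve.}
The envelope is the image of a level line, so it lies on a circle $E\in W$. Use $(s,u)$ as coordinates. The point $p=(X,Y)$ satisfies
\[X=e(s)+b(s)(u-u_0)+\cdots,\qquad Y=\kappa(s)b(s)^2(u-u_0)^2+\cdots.\]
Here $b=-e'/(2\lambda)$ for the diagonal, by \eqref{eq:fold}, and $b=-e'/\lambda$ for the second kind, by \eqref{eq:ps}. The level curves lie on circles $Y=A+BX+C(X^2+Y^2)$, whose coefficients depend analytically on $u$. Comparing the terms of order $(u-u_0)^2$ gives \eqref{eq:ode}, with $\eta$ proportional to the leading term of $A+BX+CX^2$. This leading term is the direction in which the circles approach $E$, so the lemma follows.

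\case{Case II}{Outcome (ii) never occurs.}
We show that $e(i)$ is an ordinary point for all but $o(n)$ integers $i$, which is a contradiction.

Suppose that for $cn$ integers $i$, no circle of $\A$ other than $\alpha(i)$ contains $e(i)$. Apply (i) to these points of the diagonal. For one web, $\gamma(u(i,i))=\alpha(i)$ for $cn$ of them, so this holds identically on a piece of the diagonal. Near that piece, $\gamma(u)=\alpha(\varphi(u))$ for a local diffeomorphism $\varphi$, and this circle passes through $P(s,t)$. So $\varphi(u)$ equals $s$ or $t$, contradicting $\lambda\mu\neq0$.

Next we show that, for all but $o(n)$ integers $i$, every other circle of $\A$ through $e(i)$ contains the arc $\varepsilon\mapsto P(i+\varepsilon,i-\varepsilon)$, so that there is only one. Each such circle contains $O(1)$ of the points $e(i)$, so we can ignore the circles outside the progressions. If the claim fails, we get $cn$ integer points on a special curve of the second kind, and we apply (i) to them.

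Differentiating $\ip{\gamma(u)}p=0$ in $s$ and using \eqref{eq:ps} gives $\ip{\gamma'(u)}{e(s)}=0$ along the curve. Differentiating along the curve then shows that $\gamma(u)$ is tangent to the envelope, and so has $D(\gamma(u),\alpha(s))=0$. The circles of $\A$ cross, so $\gamma(u)=\alpha(s)$ at the integer points, and hence along a piece of the curve.

Near that piece, write $\gamma(u)=\alpha(\varphi(u))$. Then $p(s,t)=P(s,\varphi(u))$. By \eqref{eq:fold} and \eqref{eq:ps}, we have $1+\lambda\varphi'(u)=0$ along the curve, on which $u$ is not constant. So $s+\varphi(u)$ depends only on $t$. This says that $\beta(j)$ contains the arc above, as required.
\end{proof}

\subsection{Excluding the remaining families}

\begin{proof}[Proof of Proposition \ref{prop:pencil}]
Let $\alpha$ be a progression that is not in a pencil. By Lemma \ref{lem:env}, each characteristic point is fixed or moves on a circle. So $\alpha(s)$ has constant inner product with two independent vectors. It is therefore part of an orbit of the one-parameter group fixing these vectors. After a M\"obius transformation, this group consists of rotations, homotheties or translations. Since the circles cross, they belong to one of the following conics:
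\[
\begin{array}{lll}
\text{rotations:} & Az\bar z+B=z/w+w\bar z, & |w|=1,\ B\neq0;\\[2pt]
\text{homotheties:} & z\bar z+w^2=Cw(z+\bar z), & w>0,\ C>1;\\[2pt]
\text{translations:} & (z-w)(\bar z-w)=1, & w\in\R.
\end{array}
\]

Thus every progression lies on an elliptic line or on such a conic. By symmetry, the tangent line to such a conic at any real circle is elliptic. So the polynomial $\eta$ of Lemma \ref{lem:env} has two distinct zeros in $\R\cup\{\infty\}$.

Let $v(e)\,\partial_e$ be the vector field of the group on $E$, where $v$ has degree at most two. A M\"obius map of $E$ divides $\kappa$ by its derivative, so $\kappa v$ is constant. Then \eqref{eq:ode} says that, up to a constant factor,
\begin{equation}\label{eq:ds}
ds^2=\frac{de^2}{v(e)\,\eta(e)}.
\end{equation}
Here $w$ is a M\"obius function of $e$. The zeros of $v$ are at $w=0,\infty$ for rotations and homotheties, and there is a double zero at $w=\infty$ for translations.

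A general point of $Q$ lies on two members of the conic, with parameters $w_1,w_2$. By Proposition \ref{prop:web}, there is a web $(\alpha,\alpha,\gamma)$. So the integral curves of
\begin{equation}\label{eq:leaves}
\lambda\,ds(w_1)+\mu\,ds(w_2)=0
\end{equation}
lie on members of the irreducible curve containing $\gamma$. This remains true after analytic continuation in $Q$.

Suppose that $ds^2$ has a simple pole at $w=w_0$. Then $s(w)-s(w_0)$ behaves like $\sqrt{w-w_0}$. Near a general point of the curve $w_1=w_0$, provided that $(w_1,w_2)$ are local coordinates there, the integral curves of \eqref{eq:leaves} are therefore tangent to that curve.

For rotations and homotheties, $(w_1,w_2)$ are local coordinates along the ruling $z=0$, on which $w_1=0$. A plane section of $Q$ cannot be tangent to a ruling without containing it. So $ds^2$ has no simple pole at $w=0$, and by symmetry none at $w=\infty$. By \eqref{eq:ds}, $\eta$ is proportional to $v$.

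\case{Case I}{Rotations.}
Here $v$ has no real zeros, while $\eta$ has two. So no progression is of this type.

\case{Case II}{Translations.}
Now $ds=dw/\sqrt{\eta(w)}$, and $\eta$ has a finite simple zero $w_0$. So the members of $\gamma$ are tangent to the circle with parameter $w_0$.

They are also lines. Indeed, any other circle has a complex point with $z=\infty$ and $\bar z$ finite. There exactly one of $w_1,w_2$ is infinite. Since $s(w)$ is unbounded exactly at $w=\infty$, this contradicts \eqref{eq:leaves}. Thus $\gamma$ consists of tangent lines to a circle, which is excluded by Case I.

\case{Case III}{Homotheties.}
By \eqref{eq:ds}, $s$ is an affine function of $\log w$, and this holds for every progression in the family. We have $w_1w_2=z\bar z$ and $w_1+w_2=C(z+\bar z)$.

Consider a circle on which $a\log w_1+b\log w_2$ is constant, where $ab\neq0$. At its point with $z=0$ we must have $\bar z\in\{0,\infty\}$, since otherwise exactly one logarithm is singular. The same holds at its point with $z=\infty$. So the circle is a line through $0$ or is centered at $0$. Concentric circles do not cross, so $\gamma$ consists of lines through $0$. Its parameter is an affine function of $k=|\log(w_1/w_2)|$.

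Now consider a web whose first progression is in our family and whose second is $\gamma$. On its third circles, some $a\log w_1+b\log w_2$ is constant, with $b\neq0$ and $a+b\neq0$. By the previous paragraph, $a=0$. So the third circle is the other member of the family through the crossing point. At the two crossing points of a circle and a line, these members have parameters $\log w\pm k$.

Let $S$ be the set of values of $\log w$ on all progressions in the family, and $K$ the set of values of $k$ on $\gamma$. Both have at least $cn$ elements, and $x+k\in S$ for all but $o(n^2)$ pairs $(x,k)\in S\times K$. But each of the $cn/2$ largest elements of $S$ fails this for at least $cn/2$ values of $k$. This contradiction completes the proof.
\end{proof}

\section{Progressions in pencils}\label{sec:pencil}

We now prove Theorem \ref{thm:main}. If it fails, there is a sequence of families $\A$ with $o(n)$ ordinary points, none of which is a pencil or a Miquel arrangement. By Section \ref{sec:patch} and Proposition \ref{prop:pencil}, the progressions lie in pencils, and there are at least two of these.

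Any two progressions in different pencils belong to a web, whose third progression lies in a third pencil. By (T4), three such pencils are coplanar and concurrent lines, or form a triangle of lines, or have the base points of Construction \ref{con:miquel}. In suitable coordinates, three of their circles are concurrent when, respectively,
\[x_1+x_2+x_3=0,\qquad x_1x_2x_3=1,\qquad\text{or}\qquad\theta_1+\theta_2+\theta_3=0.\]

Coordinates that make a relation additive are unique up to affine maps. So, on its pencil, the form $ds$ of a progression has a double pole at the point of concurrence, or two poles at vertices of the triangle, or two non-real poles. These alternatives exclude each other, so all webs are of the same kind.

\case{Case I}{The lines are concurrent.}
Take two progressions in different pencils, and repeatedly add the third progressions of their webs. All these lie in one plane. In the dual affine plane, each pencil is a family of parallel lines, and each progression fills a band. In the coordinates given by the first two parameters, all parameters are affine functions whose linear parts have bounded height.

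Rescale by $1/n$ around a point in the first two bands, and pass to the limit. We get finitely many bands of positive width. Count the directions of the bands that contain a given point. This number is at least two somewhere, it is at most one far away in a general direction, and it changes by at most one at a time along a general path. So it equals two on an open set. That set contains $cn^2$ crossings of two progressions that no web covers, contradicting Proposition \ref{prop:web}.

\case{Case II}{The lines form a triangle.}
Any other pencil would meet each side in a vertex, which is impossible. So there are just three pencils. Their circles in $\A$ give sets $B_1,B_2,B_3\subset\R^*$ of size at least $cn$. For all but $o(n^2)$ pairs from any two of them, the inverse of the product is in the third. In particular their sizes agree up to $o(n)$. By (T3), $\R^*$ has a finite subgroup of order at least $cn$, which is false.

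\case{Case III}{The base points are the pairs from a triple.}
Any two of the pencils belong to such a triple of pencils, so there are exactly three. We move their base points to $0,1,\infty$. As in Case II, (T3) shows that the three sets of angles differ in $o(n)$ elements from cosets $A_1,A_2,A_3$ of a subgroup $H$ of order $m=n/3+o(n)$, with $A_1+A_2+A_3=H$.

If $A_3=H$, then $A_2=-A_1$, so $\A$ contains two parallel lines, which do not cross. By symmetry, no $A_r$ equals $H$. So the cosets define a Miquel arrangement $\mathcal M$ of $3m$ circles, which differs from $\A$ in $o(n)$ circles.

If a circle of $\mathcal M$ is missing from $\A$, then $m-o(n)$ of its triple points are ordinary points of $\A$. Hence $\mathcal M\subset\A$.

Finally, suppose that $\A\setminus\mathcal M$ contains a circle $y$ other than the real axis. It meets $\mathcal M$ in at least $m$ points besides $0,1,\infty$. If $y$ is in one of the three pencils, none of these is a triple point of $\mathcal M$. Otherwise, cut $y$ into $O(1)$ arcs on which $\theta_1,\theta_2,\theta_3$ are strictly monotone. Two consecutive intersection points on one arc cannot both be triple points of $\mathcal M$. Indeed, each $\theta_r$ would change by $\pm\pi/m$ between them, and three such numbers do not add up to zero.

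In both situations, at least $m/2-O(1)$ points of $y$ lie on exactly one circle of $\mathcal M$, and all but $o(n)$ of them are ordinary points of $\A$. So there is no such $y$, and $\A$ is a Miquel arrangement. This contradiction proves Theorem \ref{thm:main}.

\end{document}
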